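\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Exponential stability via the real part of the resolvent]{Exponential stability of port-Hamiltonian systems via the real part of the resolvent}
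\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kuettler--Waurick characterisation of exponential stability for first-order port-Hamiltonian systems with measurable Hamiltonian density. It rests on a consequence of the resolvent identity: if the resolvent of a Hilbert space operator exists on the whole imaginary axis, then every uniform bound for its real part there also bounds its imaginary part. The proof needs no description of the adjoint generator, no compactness and no differentiation with respect to the frequency.
\end{abstract}

\maketitle

\section{Introduction}

The long-time behaviour of port-Hamiltonian systems on an interval, in the sense of \cite{JZ12}, can be decided from a family of matrices $T_t$, $t\in\R$, built from the boundary condition and the fundamental solution of an ordinary differential equation. Strong stability amounts to the invertibility of all $T_t$ (\cite{WZ24}). If the fundamental solutions are uniformly bounded, then exponential stability amounts to a uniform bound for $T_t^{-1}$ (\cite{TW26}), and slower decay is quantified in \cite{ASVW24}. Recently, Kuettler and Waurick \cite{KW26} characterised exponential stability without this hypothesis, using a weighted bound for $T_t^{-1}$. The purpose of this note is a simpler proof of their theorem in its full generality.

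The argument in \cite{KW26}, the only one known to us, has two parts. The first identifies the squared weighted norm with twice the norm of the real part of the resolvent $(\ii t-A)^{-1}$ of the generator $A$; the technique goes back to functional models of dissipative operators, see \cite[Section 4]{BMNW20}. This gives necessity. The second and longer part gives sufficiency. There, the domain of $A^*$ is computed and the derivative of a unitary matrix function $t\mapsto S_t$ is determined. Compactness is then used to express the resolvent norm through the zeros of $s\mapsto\det(S_{t+s}+S_{t-s})$, and finally the length of a path of unitaries is estimated.

We keep the first part and show that the second can be dispensed with. Write $(\ii t-A)^{-1}=B_t+\ii C_t$ with $B_t,C_t$ self-adjoint. For real $\mu\neq0$ and $s=t+1/\mu$, the resolvent identity gives
\[
  (\mu+C_s)(\mu-C_t)=\mu^2-B_sB_t .
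\]
Choosing $\mu=\pm\|C_t\|$ in the spectrum of $C_t$, one reads off $\|C_t\|^2\leq\|B_s\|\|B_t\|$. Thus a uniform bound for the real part already bounds the resolvent, and the Gearhart--Pr\"uss theorem applies. This step uses no property of port-Hamiltonian systems, not even dissipativity. It is the contribution of this note, and we know of no earlier reference for it. A shift of the frequency by a reciprocal norm does occur, in a different form, in \cite[Proposition 6.4]{KW26}.

Section~\ref{sec:phs} fixes the setting, and Section~\ref{sec:sigma} contains the linear algebra needed to state the criterion. The abstract estimate is proved in Section~\ref{sec:real}. We formulate the characterisation in Section~\ref{sec:char} and prove it in Section~\ref{sec:proof}, where we also note a consequence for polynomial decay. Two examples follow in Section~\ref{sec:ex}. Apart from textbook facts, the proof of the characterisation quotes only the generation theorem and the Gearhart--Pr\"uss theorem, both of which are also used in \cite{KW26}. Everything we take over from \cite{KW26} is proved here.

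\section{Port-Hamiltonian systems}\label{sec:phs}

Scalar products are linear in the first argument, and $|\cdot|$ is the Euclidean norm. Fix a bounded interval $(a,b)$, $d\in\N$, and $P_0,P_1\in\C^{d\times d}$ with $P_0^*=-P_0$ and $P_1^*=P_1$ invertible. Let $\cH\in L_\infty(a,b)^{d\times d}$ with $\cH=\cH^*\geq c>0$ almost everywhere. The state space $X$ is $L_2(a,b)^d$ with the scalar product $\langle u,v\rangle_X\coloneqq\langle\cH u,v\rangle_{L_2}$. On $\dom(A_{\max})\coloneqq\{u\in X;\ \cH u\in H^1(a,b)^d\}$ we put
\[
  A_{\max}u\coloneqq P_1(\cH u)'+P_0\cH u,\qquad
  \gamma u\coloneqq\begin{pmatrix}(\cH u)(b)\\(\cH u)(a)\end{pmatrix}.
\]
With $\Sigma\coloneqq\diag(P_1,-P_1)$, integration by parts and $P_0^*=-P_0$ give
\begin{equation}\label{eq:ibp}
  \langle A_{\max}u,v\rangle_X+\langle u,A_{\max}v\rangle_X=\langle\Sigma\gamma u,\gamma v\rangle
  \qquad(u,v\in\dom(A_{\max})).
\end{equation}
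We fix $W\in\C^{d\times2d}$ of rank $d$ whose kernel is \emph{$\Sigma$-dissipative}, that is, $\langle\Sigma q,q\rangle\leq0$ for all $q\in\ker W$. Except in Section~\ref{sec:real} and Example~\ref{ex:scalar}, $A$ denotes the restriction of $A_{\max}$ to $\ker(W\gamma)$. By \eqref{eq:ibp}, $A$ is dissipative, and the generation theorem takes the following form.

\begin{theorem}[{\cite[Theorem 7.2.4]{JZ12}}]\label{thm:gen}
The operator $A$ generates a $C_0$-semigroup $(U_\tau)_{\tau\geq0}$ of contractions on $X$.
\end{theorem}

\section{$\Sigma$-dissipative subspaces}\label{sec:sigma}

The criterion refers to a splitting of the boundary condition into $d-r$ lossless and $r$ dissipating components. We recall the construction from \cite[Sections 3 and 4]{KW26}.

\begin{lemma}\label{lem:LGH}
There are $r\in\{0,\ldots,d\}$ and linear maps $L\colon\C^{2d}\to\C^{d-r}$ and $G,H\colon\C^{2d}\to\C^r$ such that $\ker W=\ker L\cap\ker G$ and
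\begin{equation}\label{eq:LGH}
  \langle\Sigma p,q\rangle=\langle Gp,Gq\rangle-\langle Hp,Hq\rangle\qquad(p,q\in\ker L).
\end{equation}
\end{lemma}

\begin{proof}
As $\Sigma$ has $d$ positive and $d$ negative eigenvalues, there are linear coordinates $q\mapsto(q_+,q_-)\in\C^d\times\C^d$ with $\langle\Sigma q,q\rangle=|q_+|^2-|q_-|^2$. On the $d$-dimensional space $\ker W$ we have $|q_+|\leq|q_-|$, so $\ker W=\{q;\ q_+=Mq_-\}$ for a contraction $M\in\C^{d\times d}$. By the singular value decomposition, unitary changes of $q_+$ and $q_-$ allow us to assume $M=\diag(1_{d-r},\Lambda_1)$ with $\Lambda_1$ diagonal and $0\leq\Lambda_1<1$. Split $q_\pm=(\check q_\pm,\hat q_\pm)\in\C^{d-r}\times\C^r$ and put
\begin{gather*}
  Lq\coloneqq\check q_+-\check q_-,\\
  Gq\coloneqq(1-\Lambda_1^2)^{-1/2}(\hat q_+-\Lambda_1\hat q_-),\qquad
  Hq\coloneqq(1-\Lambda_1^2)^{-1/2}(\Lambda_1\hat q_+-\hat q_-).
\end{gather*}
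Then $\ker W=\ker L\cap\ker G$. Expanding the squares gives $|Gq|^2-|Hq|^2=|\hat q_+|^2-|\hat q_-|^2$, which equals $\langle\Sigma q,q\rangle$ if $Lq=0$. Polarisation yields \eqref{eq:LGH}.
\end{proof}

These are the maps used in \cite{KW26}. What follows is valid for any $L,G,H$ with the two properties in the lemma.

\section{The real part of the resolvent}\label{sec:real}

We now prove the estimate that replaces the second part of the argument in \cite{KW26}.

\begin{theorem}\label{thm:real}
Let $A$ be a closed operator in a complex Hilbert space with $\ii\R\subseteq\rho(A)$. For $t\in\R$ write $N_t\coloneqq(\ii t-A)^{-1}=B_t+\ii C_t$ with $B_t,C_t$ bounded and self-adjoint. If $C_t\neq0$, then
\begin{equation}\label{eq:local}
  \|C_t\|^2\leq\|B_s\|\|B_t\|\quad\text{for some $s\in\R$ with }|s-t|=\|C_t\|^{-1}.
\end{equation}
In particular, $\sup_{t\in\R}\|N_t\|\leq2\sup_{t\in\R}\|B_t\|$.
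\end{theorem}

\begin{proof}
Since $N_s$ and $N_t$ commute, the resolvent identity and its adjoint read
\[
  N_t-N_s=\ii(s-t)N_sN_t,\qquad N_t^*-N_s^*=-\ii(s-t)N_s^*N_t^*\qquad(s,t\in\R).
\]
Subtracting them and using $N_sN_t+N_s^*N_t^*=2(B_sB_t-C_sC_t)$, we obtain
\[
  C_t-C_s=(s-t)(B_sB_t-C_sC_t).
\]
For $\mu\in\R\setminus\{0\}$ and $s=t+1/\mu$, this rearranges to
\begin{equation}\label{eq:factor}
  (\mu+C_s)(\mu-C_t)=\mu^2-B_sB_t.
\end{equation}
As $C_t$ is self-adjoint, there are $\mu\in\{\pm\|C_t\|\}$ and unit vectors $x_n$ with $(\mu-C_t)x_n\to0$. By \eqref{eq:factor}, $\|B_sB_tx_n\|\to\mu^2$, which proves \eqref{eq:local}. The last claim follows from $\|N_t\|\leq\|B_t\|+\|C_t\|$.
\end{proof}

\section{Characterisation of exponential stability}\label{sec:char}

We first record two known results. Recall that a $C_0$-semigroup $(U_\tau)_{\tau\geq0}$ is exponentially stable if $\|U_\tau\|\leq K\e^{-\omega\tau}$ for some $K,\omega>0$ and all $\tau\geq0$.

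\begin{theorem}[Gearhart--Pr\"uss, \cite{G78,P84}; see {\cite[Theorem 1.1]{DS22}}]\label{thm:GP}
A bounded $C_0$-semigroup on a complex Hilbert space is exponentially stable if and only if the resolvent of its generator exists and is uniformly bounded on $\ii\R$.
\end{theorem}

For $t\in\R$, let $\Phi_t\colon[a,b]\to\C^{d\times d}$ be the absolutely continuous solution of
\[
  \Phi_t'=P_1^{-1}(\ii t\cH^{-1}-P_0)\Phi_t,\quad\Phi_t(a)=1_d,\qquad\text{and put}\quad
  T_t\coloneqq W\begin{pmatrix}\Phi_t(b)\\1_d\end{pmatrix}.
\]

\begin{proposition}[\cite{TW26,WZ24}]\label{prop:T}
For $t\in\R$, we have $\ii t\in\rho(A)$ if and only if $T_t$ is invertible.
\end{proposition}

\begin{proof}
Let $f\in X$. The equation $(\ii t-A_{\max})u=f$ means that $v=\cH u$ solves $v'=P_1^{-1}(\ii t\cH^{-1}-P_0)v-P_1^{-1}f$. By variation of constants, it has a solution $u_f\in\dom(A_{\max})$, and its solutions are precisely $u=u_f+\cH^{-1}\Phi_t\xi$ with $\xi\in\C^d$. Such a $u$ belongs to $\dom(A)$ if and only if $T_t\xi=-W\gamma u_f$. Hence the closed operator $\ii t-A$ is bijective if $T_t$ is invertible, and it has a non-trivial kernel otherwise.
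\end{proof}

The $d\times2d$ matrices $\hat W\coloneqq\begin{psmallmatrix}L\\G\end{psmallmatrix}$ and $W$ have the same kernel, so $\hat W=YW$ for an invertible $Y\in\C^{d\times d}$. As in \cite{KW26}, we set
\[
  \hat T_t\coloneqq YT_t,\qquad
  \Psi_t\coloneqq\int_a^b\Phi_t(x)^*\cH(x)^{-1}\Phi_t(x)\dd x,\qquad
  J_r\coloneqq\begin{pmatrix}0\\1_r\end{pmatrix}\in\C^{d\times r}.
\]

\begin{theorem}[{\cite[Theorem 5.4]{KW26}}]\label{thm:main}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $(U_\tau)_{\tau\geq0}$ is exponentially stable;
\item[(ii)] every $T_t$, $t\in\R$, is invertible, and $\kappa\coloneqq\sup_{t\in\R}\|\Psi_t^{1/2}\hat T_t^{-1}J_r\|^2<\infty$.
\end{enumerate}
In this case, $\frac12\kappa\leq\sup_{t\in\R}\|(\ii t-A)^{-1}\|\leq\kappa$.
\end{theorem}

\section{Proof of the main result}\label{sec:proof}

It remains to compute the real part $B_t$ of $N_t=(\ii t-A)^{-1}$. For $\ii t\in\rho(A)$, define
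\[
  R_t\colon\C^r\to X,\quad z\mapsto\cH^{-1}\Phi_t\hat T_t^{-1}J_rz .
\]
The definitions of $\Phi_t$, $\hat T_t$ and $\Psi_t$ give, for all $z\in\C^r$,
\begin{equation}\label{eq:R}
  (\ii t-A_{\max})R_tz=0,\quad (L\gamma R_tz,G\gamma R_tz)=(0,z),\quad
  \|R_tz\|_X=|\Psi_t^{1/2}\hat T_t^{-1}J_rz|.
\end{equation}
The next identity and the idea of its proof are from \cite[Lemma 6.3]{KW26}. If $r=0$, all maps from or into $\C^r$ are zero, and the argument applies unchanged.

\begin{lemma}\label{lem:RR}
If $\ii t\in\rho(A)$, then $2B_t=R_tR_t^*$. In particular, $2\|B_t\|=\|\Psi_t^{1/2}\hat T_t^{-1}J_r\|^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:ibp} and \eqref{eq:LGH}, all $u,v\in\ker(L\gamma)$ satisfy
\[
  \langle(\ii t-A_{\max})u,v\rangle_X+\langle u,(\ii t-A_{\max})v\rangle_X
  =\langle H\gamma u,H\gamma v\rangle-\langle G\gamma u,G\gamma v\rangle .
\]
Let $f\in X$, $z\in\C^r$, $u\coloneqq N_tf$, $v\coloneqq R_tz$ and $S_t\coloneqq H\gamma R_t\in\C^{r\times r}$. Then $L\gamma u=0$ and $G\gamma u=0$. In view of \eqref{eq:R}, the formula for the pairs $(v,v)$, $(u,v)$ and $(u,u)$ gives
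\[
  |S_tz|=|z|,\qquad
  \langle f,R_tz\rangle_X=\langle H\gamma u,S_tz\rangle,\qquad
  2\Re\langle f,N_tf\rangle_X=|H\gamma u|^2 .
\]
By the first equation the square matrix $S_t$ is unitary, and by the second $R_t^*f=S_t^*H\gamma u$. The third therefore reads $\langle f,2B_tf\rangle_X=|R_t^*f|^2$. Thus $2B_t=R_tR_t^*$, and \eqref{eq:R} gives the norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of (i) and (ii) implies that $\ii\R\subseteq\rho(A)$ and that all $T_t$ are invertible, by Theorem~\ref{thm:GP} and Proposition~\ref{prop:T}. So we may assume both. Lemma~\ref{lem:RR} and Theorem~\ref{thm:real} then give, in $[0,\infty]$,
\[
  \tfrac12\kappa=\sup_{t\in\R}\|B_t\|\leq\sup_{t\in\R}\|N_t\|\leq2\sup_{t\in\R}\|B_t\|=\kappa .
\]
By Theorem~\ref{thm:GP}, (i) holds if and only if these quantities are finite.
\end{proof}

Since \eqref{eq:local} is local in $t$, it also covers polynomial decay without any bound on $\Phi_t$. The following is not needed above. It could also be derived from \cite[Lemma 6.3 and Proposition 6.4]{KW26}.

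\begin{corollary}
Let $\alpha>0$ and let all $T_t$ be invertible. Then $\|U_\tau A^{-1}\|=O(\tau^{-1/\alpha})$ as $\tau\to\infty$ if and only if $\|\Psi_t^{1/2}\hat T_t^{-1}J_r\|^2=O(|t|^\alpha)$ as $|t|\to\infty$.
\end{corollary}

\begin{proof}
For a bounded $C_0$-semigroup on a Hilbert space with $\ii\R\subseteq\rho(A)$, the stated decay is equivalent to $\|N_t\|=O(|t|^\alpha)$ by \cite[Theorem 2.4]{BT10}. If $\|C_t\|>1$, then $|s-t|<1$ in \eqref{eq:local}. Hence, for every $t\in\R$,
\[
  \|B_t\|\leq\|N_t\|\leq1+2\sup_{|s-t|\leq1}\|B_s\|,
\]
and Lemma~\ref{lem:RR} completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

The first example explains the change of frequency in Theorem~\ref{thm:real}. The second illustrates Lemma~\ref{lem:RR} and the constant in Theorem~\ref{thm:main}.

\begin{example}\label{ex:scalar}
For $A=-1$ on $\C$ we have $B_t=1/(1+t^2)$ and $C_t=-t/(1+t^2)$. So $C_t$ is not bounded by a fixed multiple of $B_t$ at the same frequency. For $t\neq0$, the proof of Theorem~\ref{thm:real} selects $s=t+1/C_t=-1/t$, and $C_t^2=B_sB_t$. Thus equality holds in \eqref{eq:local}.
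\end{example}

\begin{example}
Let $(a,b)=(0,1)$, $d=1$, $P_1=\cH=1$, $P_0=0$ and $W=\hat W=(1\ \ 0)$. Then $r=1$, $\hat T_t=\e^{\ii t}$ and $\Psi_t=1$, so $\kappa=1$. Moreover,
\[
  (N_tf)(x)=\int_x^1\e^{\ii t(x-y)}f(y)\dd y,\qquad
  (2B_tf)(x)=\int_0^1\e^{\ii t(x-y)}f(y)\dd y .
\]
The operator $N_t$ is unitarily equivalent to the Volterra operator and has norm $2/\pi$, whereas Theorem~\ref{thm:main} gives the bound $1$. The constants in Theorem~\ref{thm:main} are those obtained in the proof of \cite[Theorem 6.6]{KW26}. The improvement of the upper bound to $2\kappa/\pi$ in \cite[Remark 6.5]{KW26}, which plays no role in the characterisation, is not recovered here.
\end{example}

\section*{Declaration on the usage of AI tools}

This note, including its proofs, was written by an AI language model.

\end{document}
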